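# Rado systems in D-sets: a short self-contained proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beiglböck, Bergelson, Downarowicz and Fish proved that every partition regular homogeneous linear system has a solution in every D-set. Their proofs rest on the IP Szemerédi theorem of Furstenberg and Katznelson. We give a short proof that quotes no density or multiple recurrence theorem. Its main tool is one elementary Hilbert space lemma. Szemerédi's theorem, which the result contains, is proved along the way.

## 1. Introduction

A system $\mathbf A\mathbf x=0$ with integer coefficients is a *Rado system* if every finite colouring of $\mathbb N=\{1,2,\dots\}$ admits a monochromatic solution. Call a set *large* if it has positive upper Banach density.

Let $T$ be a continuous self-map of a compact metric space, and let $x,y$ be points such that

- $\{n\in\mathbb N:T^ny\in V\}$ is large for every neighbourhood $V$ of $y$, and
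- $(y,y)$ is in the orbit closure of $(x,y)$ under $T\times T$.

A *D-set* is a set of the form $\{n\in\mathbb N:(T^nx,T^ny)\in U\}$, where $U$ is an open neighbourhood of $(y,y)$.

**Theorem 1** (Beiglböck–Bergelson–Downarowicz–Fish [2]). *Every Rado system has a solution in every D-set.*

### Previous proofs

Theorem 1 extends the corresponding theorem of Furstenberg and Weiss for central sets [7, Theorem 8.22]. Both proofs in [2] use the IP Szemerédi theorem [8], in its ergodic or its combinatorial form. Rado systems are also solvable in C-sets (see [14]), but the proof that D-sets are C-sets uses [8] again.

The IP Szemerédi theorem follows from the density Hales–Jewett theorem [9, 15]. The simplest complete route to Theorem 1 that I know of uses the proof of the latter by Dodos, Kanellopoulos and Tyros [5]:

> Graham–Rothschild theorem ⇒ density Hales–Jewett theorem ⇒ IP Szemerédi theorem ⇒ Central Sets Theorem for D-sets ⇒ Deuber's $(m,p,c)$-systems in D-sets ⇒ Theorem 1.

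### What is new

The proof below uses none of the results in this chain. It does not assume Szemerédi's or van der Waerden's theorem either. Beyond basic functional analysis, it quotes only Ellis's lemma on idempotents, the mean ergodic theorem, the ergodic decomposition, and the necessity of Rado's columns condition. There are three steps.

1. A multiple correlation sequence has the same limit along all essential idempotent ultrafilters (§3). This follows from a decomposition which is known in a stronger form through the theory of nilfactors [4, 13]. The elementary proof is new.
2. The same decomposition gives a short proof of Szemerédi's theorem (§4). To my knowledge this proof is also new.
3. By step 1, ordinary multiple recurrence can replace IP recurrence, and Theorem 1 follows (§5).

A reader who grants Furstenberg's multiple recurrence theorem [6] can skip §4. Some input of that strength is unavoidable, since Theorem 1 implies Szemerédi's theorem (§6). We do not reprove the IP Szemerédi theorem, or the additional result of [2] that extends the Central Sets Theorem.

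## 2. Means and ultrafilters

This section fixes notation and recalls standard facts; see [11] for ultrafilters. Throughout, $G$ is a group isomorphic to some $\mathbb Z^d$, scalars are real, $[N]=\{1,\dots,N\}$, and $\mathbb E$ denotes the average over a finite set.

A *mean* on a set $X$ is a positive linear functional $M$ on the bounded functions on $X$ with $M(1)=1$. We write $M(A)=M(1_A)$, and $M_xg(x)=M(g)$ to display the variable. An ultrafilter $p$ is identified with the mean $g\mapsto\lim_{x\to p}g(x)$, and a point with its principal ultrafilter.

For a mean $\alpha$ on $G$ and a bounded function $g$, we also write $g(\alpha)$ for $\alpha(g)$. If $u$ is a bounded map from $G$ to a Hilbert space, $u(\alpha)$ is defined by $\langle u(\alpha),w\rangle=\alpha_n\langle u(n),w\rangle$. Means on $G$ are added by the rule
$$g(\alpha+\beta)=\alpha_m\beta_n\,g(m+n).$$
This operation is associative. A mean $\Lambda$ is *invariant* if $n+\Lambda=\Lambda$ for all $n\in G$. In that case $\Lambda+\alpha$ is invariant for every $\alpha$.

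The ultrafilters form a compact semigroup $\beta G$, in which $p\mapsto p+q$ is continuous for each $q$. **Ellis's lemma** says that every nonempty closed subsemigroup contains an *idempotent*, that is, an ultrafilter $p$ with $p+p=p$.

A set is large if and only if some invariant mean gives it positive mass. An ultrafilter is *essential* if all its members are large. A bounded function $z$ is *null* if $\Lambda(z^2)=0$ for every invariant mean $\Lambda$. If $z$ is null, then no set $\{|z|>\varepsilon\}$ with $\varepsilon>0$ is large, so $z(p)=0$ for every essential $p$. A null function on $\mathbb Z^d$ also satisfies
$$\lim_{N\to\infty}\mathbb E_{h,h'\in[N]^d}\,z(h-h')^2=0, \tag{1}$$
because every weak\* cluster point of these averaging functionals is an invariant mean.

Homomorphisms send idempotents to idempotents. In particular, a subgroup $G'$ of finite index belongs to every idempotent of $G$, as one sees by mapping to $G/G'$. A subset of $G'$ is large in $G'$ exactly when it is large in $G$. We may therefore identify the essential idempotents of $G$ with those of $G'$.

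## 3. Correlations

Let $T$ be a bijection of a set $X$ and $M$ a $T$-invariant mean on $X$. Write $T^nf=f\circ T^n$. A *$k$-correlation* on $G$ is a function
$$c(n)=M\Big(\prod_{i=1}^kT^{\ell_i(n)}f_i\Big),$$
where $f_i:X\to[-1,1]$ and the $\ell_i:G\to\mathbb Z$ are homomorphisms. A *correlation* is a $k$-correlation for some $k\ge1$. Every $1$-correlation is constant.

Working with means gives two immediate closure properties.

- A product of two correlations is a correlation. Use the space $X\times X'$, the map $T\times T'$ and the mean $M_xM'_{x'}$.
- If $(c_a)_{a\in G}$ are $k$-correlations with the same $X,T,M,\ell_i$, and $\alpha$ is any mean on $G$, then $n\mapsto\alpha_ac_a(n)$ is a $k$-correlation. Use $G\times X$, the map $\mathrm{id}\times T$ and the mean $\alpha_aM_x$.

In particular, $n\mapsto c(n+\alpha)$ is a correlation whenever $c$ is.

The next lemma is the heart of the proof. Part (i) is a weak form of the convergence of multiple ergodic averages [12, 18, 19]. The idea of lowering the complexity by pairing a product with its own average comes from Walsh [18]; see also Austin [1].

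**Lemma 2.** *Let $p,q$ be either*

(i) *two invariant means on $G$, or*

(ii) *two idempotents in $\beta G$ with $p+q=p$ and $q+p=q$.*

*Then $c(p)=c(q)$ for every correlation $c$.*

*Proof.* We use induction on $k$, the case $k=1$ being trivial. Let $c$ be a $k$-correlation with $k\ge2$. Subtracting $\ell_k$ from every $\ell_i$ does not change $c$, so assume $\ell_k=0$. In the Hilbert space defined by the form $\langle f,g\rangle=M(fg)$ we have
$$c(n)=\langle u(n),f_k\rangle,\qquad u(n)=\prod_{i<k}T^{\ell_i(n)}f_i,\qquad \|u(n)\|\le1.$$
For every mean $\alpha$ on $G$, the function
$$n\mapsto\langle u(n),u(n+\alpha)\rangle=\alpha_a\,M\Big(\prod_{i<k}T^{\ell_i(n)}\big(f_i\cdot T^{\ell_i(a)}f_i\big)\Big) \tag{2}$$
is a $(k-1)$-correlation. By induction it takes the same value at $p$ and at $q$.

We shall deduce that
$$\langle u(p),u(p)\rangle=\langle u(q),u(p)\rangle. \tag{3}$$
Adding (3) to the same identity with $p$ and $q$ exchanged gives $\|u(p)-u(q)\|^2=0$, which proves the lemma.

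In case (i), take $\alpha=p$ in (2). Since $u(n+p)=u(p)$, this gives (3).

In case (ii), let $s,t\in\{p,q\}$, so that $t+s=t$. Put $N_s(n)=\|u(n+s)\|^2$. For fixed $m\in G$, the vectors $u(m+n+s)$ converge weakly to $u(m+t)$ as $n\to t$. Hence
$$\lim_{n\to t}\|u(m+n+s)-u(m+t)\|^2=N_s(m+t)-N_t(m).$$
Letting $m\to p$ and using $p+t=p$, we get
$$\lim_{m\to p}\lim_{n\to t}\|u(m+n+s)-u(m+t)\|^2=N_s(p)-N_t(p).$$
The left side is nonnegative, and the right side changes sign when $s$ and $t$ are exchanged. So both sides vanish. Taking $s=p$, we obtain
$$\lim_{m\to p}\lim_{n\to t}\langle u(n),u(n+m+p)\rangle=\lim_{m\to p}\langle u(t),u(m+t)\rangle=\langle u(t),u(p)\rangle.$$
By (2) with $\alpha=m+p$, the inner limit on the left is the same for $t=p$ and $t=q$. This gives (3). ∎

By Zorn's lemma there is a minimal nonempty closed set $L\subseteq\beta G$ with $\beta G+L\subseteq L$. Minimality gives $L+t=L$ for all $t\in L$. If $t\in L$ is idempotent, it follows that $s+t=s$ for all $s\in L$. So any two idempotents of $L$ satisfy (ii). For each $G$, fix such an $L$ and an idempotent $e\in L$.

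**Proposition 3.** *Let $c$ be a correlation and put $\varphi(n)=c(n+e)$. Then:*

(a) *$c-\varphi$ is null;*

(b) *$\varphi(a+q)=\varphi(a)$ for every $a\in G$ and every idempotent $q$;*

(c) *$c(q)$ is the same for all essential idempotents $q$.*

*Proof.* (a) The function $z=c-\varphi$ satisfies $z(n+e)=0$ for all $n$, because $e+e=e$. Its square is a linear combination of correlations. For any invariant mean $\Lambda$, Lemma 2(i) therefore gives
$$\Lambda(z^2)=(\Lambda+e)(z^2)=\Lambda_n\big(z(n+e)^2\big)=0.$$

(b) Since $q+e\in L$, there is $s\in L$ with $s+q+e=e$. Put $e'=q+e+s\in L$. Then $e'+e'=q+e+(s+q+e)+s=e'$ and $q+e'=e'$. Lemma 2(ii), applied to the translates of $c$, shows that $\varphi(n)=c(n+e')$ for all $n$. Hence
$$\varphi(a+q)=c(a+q+e')=c(a+e')=\varphi(a).$$

(c) By (a) and (b), $c(q)=\varphi(q)=\varphi(0)$. ∎

## 4. Szemerédi's theorem

We prove Szemerédi's theorem [17] in Furstenberg's form [6], stated for means.

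**Proposition 4.** *Let $M$ be a mean on $X$ invariant under a bijection $T$, let $M(A)>0$, and let $K\in\mathbb N$. Then $M\big(\bigcap_{i=0}^KT^{-in}A\big)>0$ for some $n\in\mathbb N$.*

The plan is to show that a counterexample of maximal density is uniform of every order, and so is not a counterexample. The cube averages and the counting in Step 3 follow Gowers [10] and Host–Kra [12]. Maximising the density is the usual substitute for a density increment. The new part is Step 2.

*Proof.* Suppose the conclusion fails. Consider the shift-invariant Borel probability measures $\mu$ on $\Omega=\{0,1\}^{\mathbb Z}$ such that
$$\int\omega_0\omega_n\cdots\omega_{Kn}\,d\mu=0\qquad\text{for all }n\in\mathbb N. \tag{4}$$
They form a weak\* compact set. The image of $M$ under $x\mapsto(1_A(T^ix))_{i\in\mathbb Z}$, restricted to $C(\Omega)$, is such a measure. So the maximum $\delta$ of $\int\omega_0\,d\mu$ over this set is positive.

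Let $\mathcal E$ be the compact set of maximisers. It has two closure properties.

- If $\mu\in\mathcal E$ and $n\in\mathbb N$, then the law $D_n\mu$ of $(\omega_{ni})_{i\in\mathbb Z}$ lies in $\mathcal E$.
- If $\mu\in\mathcal E$, then almost every ergodic component of $\mu$ lies in $\mathcal E$. Indeed, almost every component satisfies (4), so it has density at most $\delta$, and these densities average to $\delta$.

Put $\xi_i=\omega_i-\delta$. For $k\ge0$ and $h\in\mathbb Z^k$, define
$$c^k_\mu(h)=\int\prod_{\epsilon\in\{0,1\}^k}\xi_{\epsilon\cdot h}\,d\mu .$$
This is a correlation, because $\mu$ extends to a shift-invariant mean on $\Omega$: extend it by Hahn–Banach, then average over the shifts with an invariant mean on $\mathbb Z$. For a box $B=[N_1]\times\dots\times[N_k]$, put
$$Q_B(\mu)=\mathbb E_{h,h'\in B}\,c^k_\mu(h-h').$$
This is a continuous function of $\mu$.

**Step 1: the box inequality.** Let $k\ge1$. Let $g_1,\dots,g_k:B\times\Omega\to[-1,1]$ be measurable, with $g_i(h,\omega)$ not depending on $h_i$. Then for $b\in\mathbb Z$ and $n\in\mathbb N$,
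$$\Big|\mathbb E_{h\in B}\int\xi_{b+n(h_1+\dots+h_k)}\prod_{i=1}^kg_i(h,\omega)\,d\mu\Big|^{2^k}\le Q_B(D_n\mu). \tag{5}$$

To see this, fix $\omega$ and write $F(h)=\xi_{b+n(h_1+\dots+h_k)}$. Apply the Cauchy–Schwarz inequality $k$ times. The $i$-th application removes all copies of $g_i$ and doubles the variable $h_i$. The result is
$$\Big|\mathbb E_{h\in B}F(h)\prod_ig_i(h,\omega)\Big|^{2^k}\le\mathbb E_{h^0,h^1\in B}\prod_{\epsilon\in\{0,1\}^k}F(h_1^{\epsilon_1},\dots,h_k^{\epsilon_k}).$$
By shift invariance, the right side has integral $Q_B(D_n\mu)$. Jensen's inequality now gives (5).

**Step 2: maximisers are uniform.** Consider the statements

- $(\mathrm N_k)$: $c^k_\mu$ is null for every $\mu\in\mathcal E$;
- $(\mathrm U_k)$: $\inf_BQ_B(\mu)=0$ for every $\mu\in\mathcal E$, where $B$ ranges over the boxes in $\mathbb Z^k$.

Statement $(\mathrm N_0)$ holds because $c^0_\mu=\int\xi_0\,d\mu=0$. We prove $(\mathrm N_{k-1})\Rightarrow(\mathrm U_k)\Rightarrow(\mathrm N_k)$ for all $k\ge1$.

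Assume $(\mathrm N_{k-1})$. Let $\mu\in\mathcal E$ have ergodic decomposition $\int\nu\,dP(\nu)$. For $h\in\mathbb Z^{k-1}$, the number $c^k_\mu(h,t)$ is the inner product in $L^2(\mu)$ of $\prod_{\epsilon\in\{0,1\}^{k-1}}\xi_{\epsilon\cdot h}$ with its shift by $t$. So the mean ergodic theorem gives
$$\lim_{R\to\infty}Q_{[N]^{k-1}\times[R]}(\mu)=\int\mathbb E_{h,h'\in[N]^{k-1}}\,c^{k-1}_\nu(h-h')^2\,dP(\nu).$$
Almost every $\nu$ lies in $\mathcal E$. By (1) and dominated convergence, the right side tends to $0$ as $N\to\infty$. This proves $(\mathrm U_k)$.

Assume $(\mathrm U_k)$. Let $\mu\in\mathcal E$, $c=c^k_\mu$ and $\varphi=c(\,\cdot+e)$. In the product defining $c(a+nh)$, each factor with $\epsilon\ne(1,\dots,1)$ is independent of some $h_i$. So (5) gives
$$|\mathbb E_{h\in B}\,c(a+nh)|^{2^k}\le Q_B(D_n\mu)\qquad(a\in\mathbb Z^k,\ n\in\mathbb N).$$
Replacing $a$ by $a+m$ and letting $m\to e$ gives the same inequality for $\varphi$.

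Now fix an idempotent $q\in\beta\mathbb N$ and let $n\to q$. The measures $D_n\mu$ converge to some $\nu\in\mathcal E$. For each $h$, the image of $q$ under the homomorphism $n\mapsto nh$ is an idempotent, so $\varphi(a+nh)\to\varphi(a)$ by Proposition 3(b). Hence
$$|\varphi(a)|^{2^k}\le Q_B(\nu)\qquad\text{for all }a\text{ and all }B.$$
By $(\mathrm U_k)$ we get $\varphi=0$. So $c$ is null by Proposition 3(a), which proves $(\mathrm N_k)$.

**Step 3: counting progressions.** Fix $\mu\in\mathcal E$ and an invariant mean $\Lambda$ on $\mathbb Z$ with $\Lambda(\mathbb N)=1$. Put $\pi_k(n)=\int\omega_0\omega_n\cdots\omega_{kn}\,d\mu$. For $k\ge1$, put
$$\rho_k(n)=\pi_k(n)-\delta\,\pi_{k-1}(n)=\int\xi_0\,\omega_n\cdots\omega_{kn}\,d\mu.$$
For $h\in\mathbb Z^k$, let $x(h)=k!\sum_ih_i$ and $y(h)=\sum_i(k!/i)h_i$. By shift invariance,
$$\rho_k(n-y(h))=\int\xi_{x(h)}\prod_{i=1}^k\omega_{in+x(h)-iy(h)}\,d\mu .$$
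Since $x(h)-iy(h)$ does not depend on $h_i$, (5) gives
$$|\mathbb E_{h\in B}\,\rho_k(n-y(h))|^{2^k}\le Q_B(D_{k!}\mu)\qquad\text{for all }n\in\mathbb Z.$$
Averaging over $n$ with $\Lambda$, we find $|\Lambda(\rho_k)|^{2^k}\le Q_B(D_{k!}\mu)$ for every box $B$. So $\Lambda(\rho_k)=0$ by $(\mathrm U_k)$. As $\pi_0=\delta$, it follows that $\Lambda(\pi_K)=\delta^{K+1}>0$. This contradicts (4). ∎

## 5. Proof of Theorem 1

Proposition 4 finds a pattern only after a dilation that we cannot control. Proposition 3(c) removes the dilation.

**Proposition 5.** *Let $M$ be an invariant mean on $\mathbb Z$, let $M(A)>0$, and let $F$ be a finite nonempty set of homomorphisms $G\to\mathbb Z$. Put*
$$c(s)=M\Big(\bigcap_{\lambda\in F}(A-\lambda(s))\Big).$$
*Then $c(r)>0$ for every essential idempotent $r$ on $G$.*

*Proof.* Take $G=\mathbb Z^d$. Adding a fixed linear form to every $\lambda$ does not change $c$. So we may assume that all coefficients of all $\lambda\in F$ lie in $\{0,\dots,K\}$ for some $K\in\mathbb N$.

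The mean $M'(g)=\lim_{s\to r}M_x\,g(x,s)$ on $\mathbb Z\times\mathbb Z^d$ is invariant under each map $T_j(x,s)=(x+s_j,s)$. Start with $A_0=A\times\mathbb Z^d$. By Proposition 4, choose $n_1,\dots,n_d\in\mathbb N$ in turn so that each set
$$A_j=\bigcap_{i=0}^KT_j^{-in_j}A_{j-1}$$
has positive mean.

Put $Js=(n_1s_1,\dots,n_ds_d)$. If $(x,s)\in A_d$, then $x+\lambda(Js)\in A$ for all $\lambda\in F$. Hence $c(Jr)\ge M'(A_d)>0$, where $Jr$ is the image of $r$ under $J$. Since $J$ is an isomorphism onto a subgroup of finite index, $Jr$ is an essential idempotent. Proposition 3(c) gives $c(r)=c(Jr)>0$. ∎

We use the following standard way of producing idempotents.

**Lemma 6.** *Let $\mathcal G$ generate a filter $\mathcal F$ of large subsets of $G$. Suppose that $\{n:A-n\in\mathcal F\}\in\mathcal F$ for every $A\in\mathcal G$. Then $\mathcal F$ is contained in an essential idempotent.*

*Proof.* A finite union of non-large sets is not large. So $\mathcal F$, together with the complements of the non-large sets, has the finite intersection property. The essential ultrafilters containing $\mathcal F$ therefore form a nonempty closed set.

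If $r,s$ lie in this set, then $r+s$ contains $\mathcal G$ by hypothesis. It is essential because each of its members has a translate in $s$. Now apply Ellis's lemma. ∎

The next lemma is one direction of [3, Theorem 2.8]. We include its proof.

**Lemma 7.** *Every D-set belongs to an essential idempotent on $\mathbb Z$.*

*Proof.* Use the notation of §1. For open $V\ni y$, put $S_V=\{n\in\mathbb N:T^nx,\,T^ny\in V\}$. These sets form a filter base, and the D-set contains one of them.

Let $E$ be a finite subset of the large set $\{n\in\mathbb N:T^ny\in V\}$. For some $m\ge0$, both $T^mx$ and $T^my$ lie in the neighbourhood $\bigcap_{n\in E}T^{-n}V$ of $y$. Then $m+E\subseteq S_V$. Since $E$ was arbitrary, $S_V$ is large.

Finally, if $n\in S_V$, then $y\in T^{-n}V$ and $S_V-n\supseteq S_{T^{-n}V}$. So Lemma 6 applies. ∎

Call a nonzero linear form $\ell:\mathbb Z^d\to\mathbb Q$ *monic* if its first nonzero coefficient is $1$. As in [7] and [2], we now add one parameter at a time.

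**Proposition 8.** *Let $p$ be an essential idempotent on $\mathbb Z$ and let $d\ge1$. Some essential idempotent on $\mathbb Z^d$ contains $\ell^{-1}(A)$ for all $A\in p$ and all monic forms $\ell$.*

*Proof.* For $d=1$, take $p$. Suppose that $r$ works for $d$. We apply Lemma 6 to the sets $\ell^{-1}(A)\subseteq\mathbb Z\times\mathbb Z^d$, with $\ell$ monic and $A\in p$.

Since $p$ is idempotent, $A'=\{m\in\mathbb Z:A-m\in p\}$ lies in $p$. For $w\in\ell^{-1}(A')$, the set $\ell^{-1}(A)-w=\ell^{-1}(A-\ell(w))$ is again one of our sets. It remains to show that finite intersections of our sets are large.

A monic form in $(x,s)\in\mathbb Z\times\mathbb Z^d$ is either a monic form in $s$, or equals $x+\lambda(s)$ for a rational form $\lambda$. So each finite intersection contains a set
$$W=\{(x,s):s\in C,\ x+\lambda(s)\in A\text{ for all }\lambda\in F\},$$
where $C\in r$, $A\in p$, and $F$ is a finite nonempty set of rational forms.

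Choose an invariant mean $M$ with $M(A)>0$. Choose a subgroup $G$ of finite index in $\mathbb Z^d$ on which all $\lambda\in F$ take integer values. By Proposition 5 applied to $G$, there is $\eta>0$ such that
$$C'=\{s\in C\cap G:M_x1_W(x,s)\ge\eta\}\in r.$$
As $r$ is essential, $\Lambda(C')>0$ for some invariant mean $\Lambda$ on $\mathbb Z^d$. The invariant mean $\Lambda_sM_x$ gives $W$ mass at least $\eta\Lambda(C')>0$. So $W$ is large. ∎

*Proof of Theorem 1.* Let $\mathbf A\mathbf x=0$ be a Rado system. By Rado's columns condition [16], the column indices split into blocks $I_1,\dots,I_d$ such that the sum of the columns in each block is a rational combination of the columns in earlier blocks. For the first block this means that the sum is zero.

Thus there are rational vectors $v^1,\dots,v^d\in\ker\mathbf A$ such that $v^t$ equals $1$ on $I_t$ and $0$ on all later blocks. Put
$$\mathbf x(s)=s_1v^1+\dots+s_dv^d\in\ker\mathbf A.$$
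For $j\in I_t$, the $j$-th coordinate of $\mathbf x(s)$ is $s_t+\sum_{t'>t}v^{t'}_js_{t'}$, which is a monic form.

Let $S$ be a D-set. By Lemma 7 and Proposition 8, the set of $s\in\mathbb Z^d$ for which every coordinate of $\mathbf x(s)$ lies in $S$ belongs to an essential idempotent. It therefore has positive upper Banach density, and in particular it is nonempty. ∎

## 6. Two remarks

**Deuber systems.** Proposition 8 also recovers the statement in [2] that every D-set contains an $(m,p,c)$-system for all $m,p,c\in\mathbb N$. Take $d=m+1$, use the forms $s_t+\sum_{t'>t}(i_{t'}/c)s_{t'}$ with integers $|i_{t'}|\le p$, and require $s\in c\mathbb Z^d$. This is possible because $c\mathbb Z^d$ belongs to every idempotent.

**Theorem 1 contains Szemerédi's theorem.** Let $E\subseteq\mathbb N$ be large. The shift orbit closure of $1_E$ carries an ergodic measure $\mu$ with $\mu(\omega_0=1)>0$. Choose a generic point $y$ in the support of $\mu$ with $y_0=1$. Taking $x=y$ shows that $\{n\in\mathbb N:y_n=1\}$ is a D-set, and each of its finite subsets has a translate in $E$. The Rado systems $x_1=x_3-x_2=\dots=x_n-x_{n-1}$ then give arbitrarily long progressions in $E$. So every proof of Theorem 1 must prove or quote a result at least as strong as that of §4.

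## References

1. T. Austin, *A proof of Walsh's convergence theorem using couplings*, arXiv:1310.3219.
2. M. Beiglböck, V. Bergelson, T. Downarowicz, A. Fish, *Solvability of Rado systems in D-sets*, Topology Appl. 156 (2009), 2565–2571; arXiv:0809.2281.
3. V. Bergelson, T. Downarowicz, *Large sets of integers and hierarchy of mixing properties of measure preserving systems*, Colloq. Math. 110 (2008), 117–150.
4. V. Bergelson, B. Host, B. Kra, *Multiple recurrence and nilsequences*, Invent. Math. 160 (2005), 261–303.
5. P. Dodos, V. Kanellopoulos, K. Tyros, *A simple proof of the density Hales–Jewett theorem*, Int. Math. Res. Not. (2014), 3340–3352; arXiv:1209.4986.
6. H. Furstenberg, *Ergodic behavior of diagonal measures and a theorem of Szemerédi on arithmetic progressions*, J. Analyse Math. 31 (1977), 204–256.
7. H. Furstenberg, *Recurrence in Ergodic Theory and Combinatorial Number Theory*, Princeton University Press, 1981.
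8. H. Furstenberg, Y. Katznelson, *An ergodic Szemerédi theorem for IP-systems and combinatorial theory*, J. Analyse Math. 45 (1985), 117–168.
9. H. Furstenberg, Y. Katznelson, *A density version of the Hales–Jewett theorem*, J. Analyse Math. 57 (1991), 64–119.
10. W. T. Gowers, *A new proof of Szemerédi's theorem*, Geom. Funct. Anal. 11 (2001), 465–588.
11. N. Hindman, D. Strauss, *Algebra in the Stone–Čech Compactification*, 2nd ed., de Gruyter, 2012.
12. B. Host, B. Kra, *Nonconventional ergodic averages and nilmanifolds*, Ann. of Math. 161 (2005), 397–488.
13. A. Leibman, *Nilsequences, null-sequences, and multiple correlation sequences*, arXiv:1205.4004.
14. J. Li, *Dynamical characterization of C-sets and its application*, arXiv:1110.5435.
15. D. H. J. Polymath, *A new proof of the density Hales–Jewett theorem*, Ann. of Math. 175 (2012), 1283–1327.
16. R. Rado, *Studien zur Kombinatorik*, Math. Z. 36 (1933), 424–480.
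17. E. Szemerédi, *On sets of integers containing no $k$ elements in arithmetic progression*, Acta Arith. 27 (1975), 199–245.
18. M. Walsh, *Norm convergence of nilpotent ergodic averages*, Ann. of Math. 175 (2012), 1667–1688.
19. P. Zorin-Kranich, *Norm convergence of multiple ergodic averages on amenable groups*, J. Analyse Math. 130 (2016), 219–241.
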